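\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hp}{{\mathbb H}}
\newcommand{\tef}{transcendental entire function}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title[Unbounded Fatou components]{Unbounded Fatou components of functions with real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicks, Rippon and Stallard proved that a real {\tef} of order less than~1 with only real zeros has no orbit of unbounded wandering domains. We show that this bound is sharp, by constructing a real function of order~1 with only positive zeros that has such an orbit. We also show how much of their theorem holds without the bound. For every finite order there are no Baker domains and no escaping orbits of unbounded wandering domains, and the orbit of any unbounded Fatou component comes arbitrarily close to the origin.

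For the result on escaping components the zeros need only be near the real axis, and an example of Baker shows that our condition on them is sharp up to a logarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a {\tef}, with iterates $f^n$, Fatou set $F(f)$, Julia set $J(f)$ and escaping set $I(f)=\{z:f^n(z)\to\infty\}$; for background see \cite{Be93,BR}. Given a component $U$ of $F(f)$, we write $U_n$ for the component containing $f^n(U)$. If the $U_n$ are distinct, then $U$ is a \emph{wandering domain}, and if they are also all unbounded, then they form an \emph{orbit of unbounded wandering domains}. A Fatou component that meets $I(f)$ lies in $I(f)$ and is called \emph{escaping}. A periodic escaping component is a \emph{Baker domain}. We call $f$ \emph{real} if $f(\R)\subset\R$, and we put $M(r)=\max_{|z|=r}|f(z)|$.

Baker's conjecture, which goes back to \cite{B81}, asserts that a function of order less than $1/2$ has only bounded Fatou components. Zheng \cite{Z} proved this for periodic and preperiodic components, and it has been proved for wandering domains under various regularity assumptions on $M(r)$; see \cite{BR}. Rippon and Stallard \cite{RS} found that regularity can be traded for information about the zeros. This led to the following theorem of Nicks, Rippon and Stallard \cite{NRS}, which goes well beyond the range of orders in the conjecture.

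\begin{thmA}
A real {\tef} of order less than~$1$ with only real zeros has no orbit of unbounded wandering domains.
\end{thmA}

What is the role of the number 1 here? In \cite{NRS} it is compared with Herman's function $z-1+e^{-z}+2\pi i$, which has order~1 and an orbit of unbounded wandering domains \cite{He}. But this function is not real, and nor are its zeros. Evdoridou, Gl\"ucksam and Pardo-Sim\'on \cite{EGP} constructed unbounded wandering domains for every order in $(1/2,1]$, but without prescribing the zeros. For real zeros and order at least~1, the general results that we know require a bounded set of singular values \cite{EL92,MR}.

In this paper we answer this question. For escaping components the bound on the order can be removed, and the zeros need not be exactly real. It is enough that
\begin{equation}\label{Z}
\Im a=o\left(\frac{|a|}{\log M(4|a|)}\right)\quad\text{as $a\to\infty$ through the zeros of $f$.}
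\end{equation}
This is trivially true if $f$ has only finitely many non-real zeros. It is also true if $f$ has order $\rho$ and $\Im a=O(|a|^{\beta})$ for some $\beta<1-\rho$. So it allows any horizontal strip when $\rho<1$, and any region $|\Im z|\le C|z|^{1/2}$ when $\rho<1/2$.

\begin{theorem}\label{esc}
Let $f$ be a real {\tef} of finite order satisfying \eqref{Z}. If $U$ is an escaping Fatou component of $f$, then $U_n$ is bounded for all large $n$. In particular, $f$ has no Baker domains and no escaping orbit of unbounded wandering domains.
\end{theorem}

Our second theorem applies to Fatou components of every type.

\begin{theorem}\label{near0}
Let $f$ be a real {\tef} of finite order with only finitely many non-real zeros. If $U$ is an unbounded Fatou component of $f$, then
\[
\inf_{n\ge1}\dist(0,U_n)=0.
\]
\end{theorem}

Applying these theorems to each member of an orbit gives the following.

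\begin{corollary}\label{cor}
Let $f$ be as in Theorem~\ref{near0}. An orbit $(U_n)$ of unbounded wandering domains of $f$ is not escaping, and it satisfies $\liminf_{n\to\infty}\dist(0,U_n)=0$. So there is no such orbit if $0\in F(f)$.
\end{corollary}

The possibility left open by Corollary~\ref{cor} does occur, at the first order that Theorem~A allows.

\begin{theorem}\label{example}
There is a real entire function of order~$1$, mean type, with only positive zeros, that has an orbit of unbounded wandering domains.
\end{theorem}

Thus Theorem~A is sharp within its own class of functions, although for a reason unrelated to Herman's example, whose wandering domains escape.

\medskip
\noindent\emph{Remarks}

1. Condition \eqref{Z} is sharp up to a factor $\log|a|$. Baker \cite{B81} showed that the real function $z+c+\sin\sqrt z/\sqrt z$, which has order $1/2$, has a Baker domain if $c>0$ is large. At its zeros $\sin\sqrt a=O(|a|^{3/2})$, so $\Im a=O(|a|^{1/2}\log|a|)$, while $\log M(r)$ is comparable to $r^{1/2}$.

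2. The other hypotheses of Theorem~\ref{esc} are also needed. The function $2z(1+e^{iz})$ has order~1 and only real zeros, and the sector $\Im z>|\Re z|+10$ is invariant and lies in a Baker domain. The function
\[
\exp\left(\int_0^z\frac{1-e^{-t}}{t}\,dt\right)
\]
is real, of infinite order, and has no zeros. It equals $e^{\gamma}z+O(e^{-\Re z})$ for $\Re z\ge1$, where $\gamma>0$ is Euler's constant, so it has a Baker domain too.

3. Our results do not decide Baker's conjecture. Also, for non-escaping wandering domains of functions of order less than~1 with real zeros, Theorem~A says more than Corollary~\ref{cor}. We do not use Theorem~A.

\medskip
From \cite{RS,NRS} we take the observation that a simply connected Fatou component of a real function cannot wind round a point of the Julia set, so that a large change in $\log f$ along a curve must be radial. In \cite{NRS} such changes are found using the univalence of $\log f$ in the upper half-plane, which is not available here. We use limits of subharmonic functions instead, together with the classical fact that even power sums of nearly real zeros do not cancel; compare \cite{EFH}. We then set the resulting expansion against contraction of the hyperbolic metric, in the spirit of \cite{MR}. In the proof of Theorem~\ref{example}, the use of a chain of critical points lying between real zeros is related to Bergweiler's example \cite{Be11}, and wandering domains that return to a bounded region go back to Eremenko and Lyubich \cite{EL87}. The new device is to let the orbit of the asymptotic value~0 run alongside this chain.

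The paper is organised as follows. In Section~2 we state our main analytic result, Theorem~\ref{flat}, and in Section~3 we deduce Theorems~\ref{esc} and~\ref{near0} from it. Section~4 contains a compactness lemma, which is used in Section~5 to prove Theorem~\ref{flat}. Theorem~\ref{example} is proved in Section~6, which is independent of the other sections.

\section{Oscillation of $\log f$ on curves}

We write $\Hp$ for the upper half-plane, $D(\zeta,r)$ for the open disc with centre $\zeta$ and radius $r$, and $A(r_1,r_2)=\{z:r_1<|z|<r_2\}$. A curve \emph{crosses} an annulus or a strip if it lies in its closure and joins its two boundary components. Since $f$ is transcendental and $\log M(r)$ is convex in $\log r$, we have
\begin{equation}\label{growth}
\frac{\log M(r)}{\log r}\to\infty\quad\text{and}\quad\frac{M(2r)}{M(r)}\to\infty\quad\text{as }r\to\infty.
\end{equation}

If $f$ has no zeros on a curve $\gamma$, then we choose a continuous branch of $\log f$ along $\gamma$ and let $\osc(\gamma)$ denote the diameter of its set of values. This quantity measures radial stretching and winding together. The following theorem shows that it cannot be small on a long curve.

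\begin{theorem}\label{flat}
Let $f$ be a real {\tef} of finite order satisfying \eqref{Z}, and let $\gamma$ denote a curve in $\overline{\Hp}$ that crosses $A(r,2r)$ and meets no zeros of~$f$.
\begin{itemize}
\item[(a)] For each $K>0$ there exists $R$ such that, if $r\ge R$ and $|f|\ge1$ on $\gamma$, then $\osc(\gamma)>K$.
\item[(b)] If $f$ has only finitely many non-real zeros, then there exist $c,R>0$ such that, for $r\ge R$,
\[
\osc(\gamma)\ge c\log\frac{M(4r)}{\max_{\gamma}|f|}.
\]
\end{itemize}
\end{theorem}

To apply this result we fold curves into $\overline{\Hp}$. Put $z^+=\Re z+i|\Im z|$. If $f$ is real, then $F(f)$ and its hyperbolic metric are symmetric in the real axis. So the map $z\mapsto z^+$ sends $F(f)$ into itself and does not increase hyperbolic length. Also $f(z^+)^+=f(z)^+$. The next lemma is the observation from \cite{RS,NRS} mentioned earlier.

\begin{lemma}\label{sym}
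Let $f$ be a real {\tef}, let $V$ be a simply connected Fatou component, and let $\sigma$ be a curve in $V\cap\{z:|z|>t\}$, where $t\ge0$. If $\arg z$ varies by at least $2\pi$ on $\sigma$, then $V\supset\{z:|z|\le t\}$.
\end{lemma}

\begin{proof}
Some subarc of $\sigma$ joins the positive and negative real axes. In particular $V$ meets $\R$, so $V$ is symmetric. Folding this subarc into $\overline\Hp$ and adding its reflection gives a closed curve in $V$ that winds once round each point of $\{z:|z|\le t\}$.
\end{proof}

\section{Proofs of Theorems~\ref{esc} and~\ref{near0}}

By a theorem of Baker \cite[Theorem~3.1]{B84}, if $f$ has a multiply connected Fatou component, then all its Fatou components are bounded. In that case there is nothing to prove, so in this section we assume that every Fatou component is simply connected. Theorem~\ref{esc} then follows from a more precise statement.

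\begin{theorem}\label{small}
Let $f$ and $U$ be as in Theorem~\ref{esc}, let $z_0\in U$, and put $z_n=f^n(z_0)$ and $A_n=A(|z_n|/2,2|z_n|)$. Then $U_n\subset A_n$ for all large $n$.
\end{theorem}

\begin{proof}
Let $\mathcal G_n$ be the set of rectifiable curves in $F(f)\cap\overline\Hp$ that start at $z_n^+$ and leave $A_n$, and let $\ell_n$ be the infimum of their hyperbolic lengths. If $U_n\not\subset A_n$, then $\ell_n<\infty$. Each curve in $\mathcal G_n$ has a subarc that crosses $A(r,2r)$, with $r=|z_n|$ or $r=|z_n|/2$.

Fix $b\in J(f)$, and let $R$ be given by Theorem~\ref{flat}(a) with $K=2\pi+\log4$. Choose $n_0$ so that $|z_n|/2>\max\{R,1,|b|\}$ for $n\ge n_0$. Let $n\ge n_0$ and $\gamma\in\mathcal G_n$. If $f(\gamma)\subset A_{n+1}$, then $\log|f|$ varies by less than $\log 4$ on $\gamma$, and by Lemma~\ref{sym} $\arg f$ varies by less than $2\pi$. This contradicts the choice of $R$. Hence $f(\gamma)^+\in\mathcal G_{n+1}$, and the Schwarz--Pick lemma gives
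\[
\ell_{n+1}\le\ell_n,\quad\text{for }n\ge n_0.
\]

Suppose that $\ell_n<\infty$ for some $n\ge n_0$. Then there exists $\ell$ such that, for all large $n$, some $\gamma_n\in\mathcal G_n$ has hyperbolic length at most $\ell$. The same bound holds for $f(\gamma_n)$. By Koebe's theorem, the density of the hyperbolic metric of a simply connected domain omitting $b$ is at least $1/(2(|w|+|b|))$, so
\[
\int_{f(\gamma_n)}\frac{|dw|}{|w|+|b|}\le2\ell.
\]
Since $f(\gamma_n)$ starts at a point of modulus $|z_{n+1}|\to\infty$, it follows that, for large $n$, we have $|f|\ge\max\{1,|b|\}$ on $\gamma_n$ and $\osc(\gamma_n)\le4\ell$. This contradicts Theorem~\ref{flat}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{near0}]
Suppose that $\dist(0,U_n)\ge\delta>0$ for all $n\ge1$. Let $\gamma$ be a curve in $\overline\Hp$ that crosses $A(r,2r)$ and lies in $U_n$ or its reflection, for some $n\ge0$. Let $m$ and $T$ be the minimum and maximum of $\log|f|$ on $\gamma$. By Lemma~\ref{sym} with $t=0$ and Theorem~\ref{flat}(b), if $r$ is large, then
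\[
T-m+2\pi\ge\osc(\gamma)\ge c\,(\log M(4r)-T).
\]
Now $T\le\log M(2r)$ and $m\ge\log\delta$. So, by \eqref{growth}, there exists $R'$, independent of $n$ and $\gamma$, such that
\begin{equation}\label{stretch}
e^{T-m}\ge4\quad\text{and}\quad e^T\ge4r,\quad\text{for }r\ge R'.
\end{equation}
Thus $f(\gamma)^+$ has a subarc that crosses $A(r',2r')$, where $r'=e^T/2\ge2r$.

Since $U$ is unbounded, we can start this process with $n=0$. We obtain curves $\gamma_n$ that tend to $\infty$ and satisfy $\gamma_{n+1}\subset f(\gamma_n)^+$. By compactness there exists $z\in\gamma_0$ with $f^n(z)^+\in\gamma_n$ for all $n$, so $U$ is escaping. But by \eqref{stretch} each $U_{n+1}$ contains two points whose moduli have ratio at least~4. This contradicts Theorem~\ref{small}.
\end{proof}

\section{Limits of rescalings}

We use the following standard fact \cite[Theorem~4.1.9]{Ho}. If a sequence of subharmonic functions in $\C$ is locally uniformly bounded above, then either it tends to $-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function. The point of the next lemma is that the limit is non-trivial for \emph{every} sequence of radii.

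\begin{lemma}\label{limit}
Let $f$ be a real {\tef} of finite order satisfying \eqref{Z}. Suppose that $r_k\to\infty$, $|z_k|\le2r_k$ and $f(z_k)\ne0$. Then, after passing to a subsequence, there exist $S_k\to\infty$ such that the functions
\[
v_k(z)=\frac1{S_k}\log\left|\frac{f(r_kz)}{f(z_k)}\right|
\]
are locally uniformly bounded above in $\C$, and converge locally uniformly in $\Hp$ to a harmonic function $v$ that does not vanish identically on any open subset of $\Hp$.
\end{lemma}

\begin{proof}
Let $p$ be an odd integer that is at least the order of $f$, and let $E_p$ be the Weierstrass primary factor of genus $p$. By Hadamard's theorem,
\begin{equation}\label{had}
\log\left|\frac{f(r_kz)}{f(z_k)}\right|=\Re q_k(z)+\sum_{|a|\le r_k}\log\left|z-\frac a{r_k}\right|+\sum_{|a|>r_k}\log\left|E_p\left(\frac{r_kz}{a}\right)\right|,
\end{equation}
where the sums are over the zeros of $f$, and $q_k$ is a polynomial of degree at most $p$ with $q_k(0)$ real. Let $\|q_k\|$ be the sum of the moduli of its coefficients, let $n(r)$ be the number of zeros in $|z|\le r$, and put
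\[
S_k=\|q_k\|+n(r_k)+\sum_{|a|>r_k}\left|\frac{r_k}{a}\right|^{p+1}.
\]
Since $\log|E_p(w)|\le C|w|^{p+1}$, we have $v_k(z)\le C(1+|z|)^{p+1}$. In particular, $\log(M(4r_k)/M(2r_k))=O(S_k)$, so $S_k\to\infty$ by \eqref{growth}.

As $v_k(z_k/r_k)=0$, a subsequence of $(v_k)$ converges in $L^1_{\rm loc}$ to a subharmonic function $v$. By \eqref{Z}, we have $\Im a=o(|a|)$ for the zeros $a$. So each compact subset of $\Hp$ is eventually free of zeros of $f(r_kz)$. Hence $v$ is harmonic in $\Hp$ and the convergence there is locally uniform. Since $v(\overline z)=v(z)$, it remains to show that $v\not\equiv0$.

Suppose that $v\equiv0$. Then the Riesz measures of the $v_k$ tend weakly to~0, so
\begin{equation}\label{few}
n(Tr_k)=o(S_k),\quad\text{for each fixed }T\ge2.
\end{equation}
Hence the terms of \eqref{had} with $|a|\le Tr_k$ contribute $o(S_k)$ in $L^1(D(0,1))$. For $|a|>Tr_k$ and $|z|\le1$, we have
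\[
\log\left|E_p\left(\frac{r_kz}{a}\right)\right|=-\frac1{p+1}\Re\left(\frac{r_kz}{a}\right)^{p+1}+O\left(\frac1T\left|\frac{r_k}{a}\right|^{p+1}\right).
\]
Put $m_k=\sum_{|a|>r_k}(r_k/a)^{p+1}$. Letting $k\to\infty$ and then $T\to\infty$, we find that
\[
\frac1{S_k}\Re\left(q_k(z)-\frac{m_k}{p+1}z^{p+1}\right)\to0\quad\text{in }L^1(D(0,1)).
\]
These functions lie in a finite-dimensional space, so $\|q_k\|=o(S_k)$ and $m_k=o(S_k)$. Since $p+1$ is even and $\Im a=o(|a|)$, we have $\Re m_k\ge\frac12\sum_{|a|>r_k}|r_k/a|^{p+1}$ for large $k$. Together with \eqref{few}, this gives $S_k=o(S_k)$, which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{flat}}

We need the following form of the Beurling--Nevanlinna theorem; see \cite[Section~4.5]{Ra}.

\begin{lemma}\label{beur}
Let $w$ be subharmonic in $D(\zeta,R)$, with $0\le w\le B$, and suppose that $w=0$ on a curve joining $\zeta$ to the boundary of this disc. Then $w(z)\le2B(|z-\zeta|/R)^{1/2}$ for $z\in D(\zeta,R)$.
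\end{lemma}

\begin{proof}[Proof of Theorem~\ref{flat}]
Suppose that (a) or (b) is false, and let $\gamma_k$ be counterexamples that cross $A(r_k,2r_k)$, where $r_k\to\infty$. Let $z_k$ be a point at which $|f|$ takes its maximum on $\gamma_k$, and put
\[
f_k(z)=\frac{f(r_kz)}{f(z_k)},\quad\Gamma_k=\frac{\gamma_k}{r_k},\quad K_k=\osc(\gamma_k),\quad B_k=\log\frac{M(4r_k)}{|f(z_k)|}.
\]
In case (a) we have $K_k\le K$ and $|f(z_k)|\ge1$, and in case (b) we can arrange that $K_k=o(B_k)$. Take $S_k$ and $v$ from Lemma~\ref{limit}. There is a constant $C_0$ with $B_k\le C_0S_k$, so in both cases
\begin{equation}\label{KS}
K_k=o(S_k).
\end{equation}
We fix the branch of $\log f_k$ along $\Gamma_k$ that vanishes at $z_k/r_k$; its modulus is at most $K_k$. We may assume that $\Gamma_k$ converges in the Hausdorff metric to a continuum~$\Gamma$.

\smallskip
\emph{Step 1: $\Gamma$ lies in the real axis.} Suppose that $\zeta\in\Gamma\cap\Hp$, and take $\eps\in(0,1/4)$ such that $\Delta=D(\zeta,2\eps)$ has its closure in $\Hp$. For large $k$, some subarc of $\Gamma_k$ crosses $\{z:\eps/2<|z-\zeta|<\eps\}$. Let $F_k$ be the branch of $\log f_k$ in $\Delta$ that agrees with our branch on this subarc. Then $\Re F_k/S_k\to v$, and $F_k/S_k$ tends to~0 on the subarcs, by \eqref{KS}. So a subsequence of $F_k/S_k$ converges in $\Delta$ to an analytic function that has real part $v$ and vanishes on a non-degenerate continuum. Hence $v=0$ in $\Delta$, contrary to Lemma~\ref{limit}.

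Thus $\Gamma$ is $[1,2]$ or $[-2,-1]$. After a reflection in the imaginary axis, we may assume that $\Gamma=[1,2]$.

\smallskip
By a \emph{slit} we mean a segment $[\Re a,a]$, where $a\in\overline\Hp$ is a zero of $f_k$ with $1\le\Re a\le2$. A real zero gives a slit consisting of one point. Let $h_k$ be the greatest length of a slit, with $h_k=0$ if there are none. By \eqref{Z},
\begin{equation}\label{hk}
h_k\log M(4r_k)\to0.
\end{equation}

\emph{Step 2: if $1<s<t<2$ and $k$ is large, then every subarc of $\Gamma_k$ that crosses the strip $s<\Re z<t$ meets a slit.} Suppose that, for infinitely many $k$, such a subarc $\Gamma_k'$ meets no slit. We may assume that $\Gamma_k$ and the slits lie below the line $\Im z=1/4$. Let $Q$ be the rectangle $s\le\Re z\le t$, $0\le\Im z\le1$. The set obtained from $Q$ by removing the slits contains no zeros of $f_k$, and it retracts vertically onto the top side of $Q$. So it carries a continuous branch $F_k$ of $\log f_k$ that agrees with our branch on $\Gamma_k'$. As $\Re F_k\le C_0S_k$, the function
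\[
g_k=\frac{F_k}{2C_0S_k-F_k}
\]
satisfies $|g_k|\le1$. By \eqref{KS}, we have $|g_k|\le\eta_k$ on $\Gamma_k'$, where $\eta_k\to0$.

Let $V_k$ be the component of $\operatorname{int}Q\setminus\Gamma_k'$ that contains the set $Q'=\{z\in\operatorname{int}Q:\Im z>1/4\}$. No path in $Q\setminus\Gamma_k'$ joins the top and bottom sides of $Q$. Hence $V_k$ meets no slit, and $\partial V_k$ meets the bottom side only at points of $\Gamma_k'$. If $\omega$ is the harmonic measure of the bottom side in $Q$, then the maximum principle gives $|g_k|\le\eta_k^{\omega}$ in $V_k$. So $g_k\to0$ in $Q'$. This means that $F_k/S_k\to0$ in $Q'$, so $v=0$ there, contrary to Lemma~\ref{limit}.

\smallskip
In case (b) the slits are zeros of $f_k$ when $k$ is large, so $\Gamma_k$ meets none of them. This contradicts Step~2 and proves (b). From now on we are in case (a). Then $B_k\le\log M(4r_k)$, so by \eqref{growth} and \eqref{hk},
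\begin{equation}\label{hB}
B_k\to\infty\quad\text{and}\quad h_kB_k\to0.
\end{equation}

\emph{Step 3: $\Gamma_k$ cannot pass beneath so many zeros.} Let $k$ be large. By Step~2, there are points $p',p''\in\Gamma_k$ that lie on slits, with $\Re p'\in[1.1,1.2]$ and $\Re p''\in[1.8,1.9]$. Let $\Gamma'$ be a subarc of $\Gamma_k$ joining them. By Step~2 again, $\Gamma'$ contains a point $p$ that lies on a slit, with $\Re p\in[1.45,1.55]$. We show that $f_k$ is bounded near~$p$. Below, $C$ denotes constants independent of $k$.

The function $w=\log^+|f_k|$ is continuous, subharmonic and symmetric in the real axis. It vanishes on $\Gamma'$, and $w\le B_k$ in $D(0,4)$. Let $\Sigma$ be the closed curve formed by $\Gamma'$, its reflection, and the two vertical segments joining $p'$ and $p''$ to their conjugates. These segments have length at most $2h_k$. By Lemma~\ref{beur} in $D(p',1/5)$ and $D(p'',1/5)$, we have $w\le CB_kh_k^{1/2}$ on $\Sigma$. So, if $W$ is the unbounded component of $\C\setminus\Sigma$, then
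\begin{equation}\label{inside}
w\le CB_kh_k^{1/2}\quad\text{on }\C\setminus W.
\end{equation}
Each point of the interval $(\Re p',\Re p'')$ either lies on $\Sigma$ or has winding number $\pm1$ with respect to it. Thus $W$ does not meet this interval.

In $D(p,1/5)$ write $w=w_1+w_2$, where $w_1=0$ on $W$ and $w_2=0$ off $W$. Since $w$ vanishes on the part of $\Sigma$ in this disc, $w_1$ and $w_2$ are subharmonic. By \eqref{inside} and Lemma~\ref{beur},
\[
w_1(z)\le CB_kh_k^{1/2}|z-p|^{1/2}.
\]
The function $w_2$ is at most $B_k$ and vanishes on the real axis. Comparing it with harmonic measure in the two halves of $D(\Re p,1/10)$ gives
\[
w_2(z)\le CB_k|\Im z|,\quad\text{for }|z-\Re p|\le1/20.
\]
Hence, for $z\in D(p,1/B_k)$,
\[
w(z)\le C(h_kB_k)^{1/2}+C(1+h_kB_k),
\]
which is bounded, by \eqref{hB}. By Cauchy's estimate, $|f_k'|\le CB_k$ in $D(p,1/(2B_k))$. But $f_k$ has a zero within distance $h_k$ of $p$, so $|f_k(p)|\le Ch_kB_k\to0$. This is a contradiction, since $|f_k|\ge e^{-K}$ on $\Gamma_k$.
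\end{proof}

\section{Proof of Theorem~\ref{example}}

The idea is as follows. Our function has a pair of close zeros near each large square $j^2$, and a critical point $c_j$ between them. By adjusting the gaps we arrange that $f(c_j)=c_{j+1}$ for most $j$, and that the orbit of~0 runs alongside this chain. For a sparse set of indices $j$, the orbit of $c_j$ is diverted to the negative real axis. From there it lands near the asymptotic value~0, and follows the orbit of~0 back to $c_{j+1}$. If the next stretch of the chain is very long, then the Fatou component in which it lands comes very close to~0. So the preceding component contains a very long interval of the negative axis.

Let $N$ be a large integer; all the inequalities below that involve $j\ge N$ hold once $N$ is large enough. Put
\[
L_j=\left[j^2-\tfrac1{100},\,j^2+\tfrac1{100}\right]\quad\text{and}\quad X=\prod_{j\ge N}\left([0,e^{-j^2/2}]\times L_j\right).
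\]
With the product topology, $X$ is compact and convex. To each point $(t_j,x_j)_{j\ge N}$ of $X$ we associate the function
\begin{equation}\label{family}
f(z)=x_N\,e^z\left(1-\frac z{(N-1)^2}\right)\prod_{j\ge N}\frac{(z-j^2)^2-t_j}{j^4-t_j}.
\end{equation}
This is a real entire function with only positive zeros, and $f(0)=x_N$. It depends continuously on the point of $X$, with respect to locally uniform convergence.

\begin{lemma}\label{est}
For every point of $X$ and every $j\ge N$, the following hold.
\begin{itemize}
\item[(a)] $M(r)\le\mu(r)$, where $\mu(r)=2N^2e^{2r}$.
\item[(b)] On $(-\infty,1]$ we have $f>0$ and $1/2\le f'/f\le1$. Within distance~$1$ of this half-line, $|f'|\le e^{N^2}$.
\item[(c)] In $D(j^2,2)$ we have
\[
f(z)=G_j(z)\left(t_j-(z-j^2)^2\right),\quad\text{where }e^{3j^2/4}\le|G_j|\le e^{5j^2/4},
\]
and $G_j$ is positive on the real axis. In $D(j^2,1)$ we have $|f'|,|f''|\le e^{2j^2}$.
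\item[(d)] On $L_j$ we have $1.8\,G_j(j^2)\le-f''\le2.2\,G_j(j^2)$, and $f<-j^5$ at the endpoints of $L_j$. There is exactly one critical point $c_j$ in $L_j$, and it satisfies $f(c_j)\ge0$ and $|c_j-j^2|\le t_j$.
\end{itemize}
\end{lemma}

\begin{proof}
The zeros $a$ of $f$ satisfy $\sum1/a\le1/4$, so $|f(z)|\le x_N\exp(\Re z+|z|/4)$. This gives (a) and, by Cauchy's estimate, the last part of (b). The rest of (b) follows from $f'(x)/f(x)=1-\sum1/(a-x)$.

For (c), note that in $D(j^2,2)$,
\[
\left|\frac{G_j'}{G_j}\right|\le1+O\Bigg(\sum_{i\ge1,\;i\ne j}\frac1{|i^2-j^2|}\Bigg)=1+O\left(\frac{\log j}{j}\right)\le2.
\]
In the product for $G_j(j^2)$, each factor with index $i\le2j$ has logarithm $O(\log j)$, and each later factor has logarithm $O(j^2/i^2)$. So $\log G_j(j^2)=j^2+O(j\log j)$. The bounds in (c) follow, using Cauchy's estimate for the derivatives.

On $L_j$ we have $|G_j'|\le2G_j$, and also $|G_j''|\le6G_j$, by Cauchy's estimate for $G_j'/G_j$. With $\zeta=x-j^2$, we have
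\[
f''=-2G_j-4\zeta G_j'+(t_j-\zeta^2)G_j''.
\]
Thus $|f''+2G_j|\le0.081\,G_j$. Since $|\log(G_j/G_j(j^2))|\le0.02$ on $L_j$, this gives the bounds for $f''$. The values at the endpoints are estimated using (c). As $f(j^2)\ge0$, the strictly concave function $f$ has a non-negative maximum at an interior point $c_j$. At this point $2\zeta=(G_j'/G_j)(t_j-\zeta^2)$ and $0\le t_j-\zeta^2\le t_j$, so $|\zeta|\le t_j$.
\end{proof}

We now define some inverse branches. Let $g_*$ be the inverse of $f$ on $(-\infty,1]$. Its domain contains $L_N$, since $f(1)\ge e^{1/2}x_N$. For $0\le y\le f(c_j)$, let $g_j(y)$ be the point $x\in L_j$ with $x\le c_j$ and $f(x)=y$, and for $y>f(c_j)$ put $g_j(y)=c_j$. Write
\[
\psi_j=g_*\circ g_N\circ g_{N+1}\circ\dots\circ g_j\quad\text{and}\quad s_j=\psi_j(c_{j+1}).
\]
Since $s_j\le1<f(0)$, there is a unique $b_j\in(0,j^5]$ such that
\begin{equation}\label{bj}
f(-b_j)=\max\{s_j,f(-j^5)\}.
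\end{equation}

Next we choose the indices at which the chain is diverted. Let $j_1=N$ and, given $j_k$, take $j_{k+1}>j_k$ so large that
\begin{equation}\label{Rk}
R_k:=2^{-j_k}\left((j_{k+1}-j_k-1)\log\tfrac32-4\log j_{k+1}\right)>\mu^{j_k^2}(k),
\end{equation}
where $\mu^n$ is the $n$th iterate of $\mu$. The set $\Lambda=\{j_1,j_2,\dots\}$ does not depend on the point of $X$. For $j\notin\Lambda$, put $y_j=c_{j+1}$. For $j\in\Lambda$, let $y_j$ be the point of $L_{j+1}$ to the right of $c_{j+1}$ at which $f=-b_j$; it exists by Lemma~\ref{est}(d).

\begin{lemma}\label{fixed}
There is a point of $X$ for which
\[
f(c_j)=y_j,\quad x_j\le c_j\quad\text{and}\quad f(x_j)=x_{j+1},\quad\text{for }j\ge N.
\]
\end{lemma}

\begin{proof}
Consider the map on $X$ given by
\[
t_j\mapsto\frac{y_j}{G_j(c_j)}+(c_j-j^2)^2,\qquad x_j\mapsto g_j(x_{j+1}).
\]
Each coordinate is continuous. The new value of $t_j$ is positive and at most $2(j+1)^2e^{-3j^2/4}+e^{-j^2}\le e^{-j^2/2}$, so $X$ is mapped into itself. By the Schauder--Tychonoff theorem there is a fixed point. At this point $f(c_j)=y_j$, by Lemma~\ref{est}(c), and $x_j=g_j(x_{j+1})\le c_j$. Hence $x_{j+1}\le c_{j+1}\le y_j=f(c_j)$, so $f(x_j)=x_{j+1}$.
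\end{proof}

From now on $f$ is the function given by Lemma~\ref{fixed}. By Lemma~\ref{est}(a) and~(c), it has order~1, mean type. The orbit of~0 is $0,x_N,x_{N+1},\dots$. Since $c_{i+1}\le f(c_i)$ for all $i$, the map $\psi_j$ is an increasing branch of $f^{-(j-N+2)}$ that takes $[x_{j+1},c_{j+1}]$ onto $[0,s_j]$. Put
\[
\eps_j=e^{-j^4}\quad\text{and}\quad D_j=D(c_j,\eps_j).
\]

\begin{lemma}\label{wander}
We have $x_j\le c_j-\eps_j$ and $D_j\subset F(f)$ for $j\ge N$, and $f(-b_j)=s_j$ for $j\in\Lambda$. The Fatou component $U$ that contains $c_N$ is a wandering domain, and for each $k$ there exists $n_k\le j_k^2$ with $-b_{j_k}\in U_{n_k}$, where $n_k\to\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{est}(c),
\begin{equation}\label{quad}
f(D_j)\subset D\left(y_j,e^{2j^2-2j^4}\right).
\end{equation}
So $f(D_j)\subset D_{j+1}$ for $j\notin\Lambda$.

If $j\in\Lambda$, then $f(c_{j+1})>1$ and $f(y_j)<0$, so
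\[
y_j-f(x_j)\ge y_j-c_{j+1}\ge e^{-2(j+1)^2}.
\]
Hence $x_j\notin D_j$, by \eqref{quad}. The same is then true for $j\notin\Lambda$, since otherwise we would have $x_i\in D_i$ for the next index $i\in\Lambda$. Thus $x_j\le c_j-\eps_j$ for all $j$.

Let $j\in\Lambda$. By Lemma~\ref{est}(b) and~(c), the derivative of $f^{j-N+2}$ on $[0,s_j]$ is at most
\[
\exp\Bigg(N^2+2\sum_{i=N}^ji^2\Bigg)\le e^{j^3}.
\]
So $s_j\ge\eps_{j+1}e^{-j^3}>x_Ne^{-j^5/2}\ge f(-j^5)$, and \eqref{bj} gives $f(-b_j)=s_j$. The orbit of $c_j$ is therefore
\[
c_j\mapsto y_j\mapsto-b_j\mapsto s_j\mapsto\dots\mapsto c_{j+1},
\]
and it takes $j-N+5\le j$ steps to reach $c_{j+1}$. The bounds for $|f'|$ in Lemma~\ref{est} are valid in discs of radius $1/2$ about these points. From $y_j$ onwards, their product is at most $e^{2(j+1)^2+N^2+j^3}\le e^{2j^3}$. Since
\[
e^{2j^3}e^{2j^2-2j^4}<\eps_{j+1}<\tfrac12,
\]
it follows from \eqref{quad} that $f^{j-N+5}(D_j)\subset D_{j+1}$, and that the intermediate images of $D_j$ have diameter less than~1.

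Thus all the forward images of each $D_j$ have diameter less than~1, so $D_j\subset F(f)$. The orbit of $c_N$ is unbounded and returns to $[0,1]$ infinitely often. In a periodic or preperiodic Fatou component every orbit is either bounded or tends to $\infty$; see \cite{Be93}. So $U$ is a wandering domain. Finally, the orbit of $c_N$ reaches $-b_{j_k}$ after $n_k$ steps, where $j_k-N\le n_k\le(j_k-N)j_k+2\le j_k^2$.
\end{proof}

\begin{lemma}\label{long}
For each $k$, we have $\sup\{|z|:z\in U_{n_k}\}\ge R_k$.
\end{lemma}

\begin{proof}
Write $j=j_k$ and $l=j_{k+1}$. Put $e_l=c_l-\eps_l$, and $e_i=g_i(e_{i+1})$ for $j<i<l$. For these $i$ we have $f(c_i)=c_{i+1}$. So, by Lemma~\ref{wander},
\[
x_i\le e_i<c_i\quad\text{and}\quad(e_i,c_i]\subset F(f),\quad\text{for }j<i\le l.
\]
We show that $e_{j+1}$ is very close to $x_{j+1}$. For $j<i<l$, the function $\phi(\xi)=c_{i+1}-f(c_i-\xi)$ satisfies $\phi(0)=\phi'(0)=0$. By Lemma~\ref{est}(d),
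\[
\frac{\xi\phi'(\xi)}{\phi(\xi)}\ge\frac{1.8}{1.1}>\frac32,\quad\text{for }\xi>0\text{ with }c_i-\xi\in L_i.
\]
Hence the numbers $\theta_i=\log\big((c_i-x_i)/(c_i-e_i)\big)$ satisfy $\theta_i\le\frac23\theta_{i+1}$. As $\theta_l\le l^4$, we obtain
\[
e_{j+1}-x_{j+1}\le\theta_{j+1}\le\left(\tfrac23\right)^{l-j-1}l^4=\exp(-2^jR_k).
\]

Since $f''\le-2$ on $L_i$, we have $|g_i(y)-g_i(y')|\le|y-y'|^{1/2}$. Also $f'\ge1$ on $[0,1]$. The composition $\psi_j$ involves at most $j$ of the maps $g_i$, and $\psi_j(x_{j+1})=0$. So the number $\delta=\psi_j(e_{j+1})$ satisfies
\[
0\le\delta\le e^{-R_k}\quad\text{and}\quad(\delta,s_j]\subset F(f).
\]
If $b_j\ge R_k$, then there is nothing to prove. Otherwise, by Lemma~\ref{est}(b),
\[
\delta<e^x\le f(x)\le s_j,\quad\text{for }-R_k<x\le-b_j.
\]
Thus the interval $(-R_k,-b_j]$ lies in $F(f)$, and hence in $U_{n_k}$.
\end{proof}

To complete the proof of Theorem~\ref{example}, suppose that $U_m$ is bounded for some $m\ge0$, say $U_m\subset D(0,R)$. A bounded Fatou component is mapped \emph{onto} a Fatou component. So, if $k\ge R$ and $n_k\ge m$, then Lemma~\ref{est}(a) gives
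\[
\sup\{|z|:z\in U_{n_k}\}\le\mu^{n_k-m}(R)\le\mu^{j_k^2}(k).
\]
This contradicts Lemma~\ref{long} and \eqref{Rk}. Hence every $U_m$ is unbounded. \qed

\end{document}
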